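\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{examp}{Example}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\meg}{\geqslant}
\newcommand{\mik}{\leqslant}
\newcommand{\con}{^\smallfrown}

\begin{document}

\title{Combinatorial structures on infinite sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $k$, every subset of a homogeneous tree of positive upper Banach density contains an infinite strong subtree whose level set is a van der Waerden set and contains a shift of all sums of at most $k$ distinct elements of an infinite set. This is a common extension of Tyros' infinitary Furstenberg--Weiss theorem for sets of positive density and of the density finite sums theorem of Kra, Moreira, Richter and Robertson. We realize the same sums as levels for products of perfect subsets of countably many trees, and for products of finite sets. In the other direction, the level set cannot be required to have positive density, and the result fails for Carlson--Simpson trees.
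\end{abstract}
\maketitle

\section{Introduction}

By a theorem of E. Szemer\'edi \cite{Sz}, every set of natural numbers of positive upper Banach density is a \emph{van der Waerden set}, that is, it contains arithmetic progressions of every finite length. P. Erd\H{o}s asked which \emph{infinite} additive configurations are forced by positive density. J. Moreira, F. K. Richter and D. Robertson \cite{MRR} found a sumset $B+C$ of two infinite sets. Together with B. Kra, they then settled Erd\H{o}s' $B+B+t$ conjecture \cite{KMRR1} and proved the following density version of Hindman's theorem \cite{KMRR2}. We write $\nn=\{0,1,\dots\}$ and $[k]=\{1,\dots,k\}$, and we denote by $\FS_k(B)$ the set of all sums of at least one and at most $k$ distinct elements of $B$.

\begin{thm}\label{KMRR}
For every $A\subseteq\nn$ of positive upper Banach density and every positive integer $k$ there exist $t\in\nn$ and an infinite $B\subseteq\nn$ with $t+\FS_k(B)\subseteq A$.
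\end{thm}

Our subject is the version of this theorem for trees. The infinite \emph{$\beta$-homogeneous tree} $T$ is the set of finite sequences in $[\beta]$, ordered by end-extension. Its $n$-th level $T(n)$ consists of the sequences of length $n$, and its first $H$ levels form the $\beta$-homogeneous tree of height $H$. A set $S\subseteq T$ is a \emph{strong subtree} if the following hold.
\begin{enumerate}
\item[(a)] $S$ has a least element, and its maximal chains have equal length.
\item[(b)] Each level of $S$ lies in one level of $T$.
\item[(c)] If $s$ is not maximal in $S$, then each immediate successor of $s$ in $T$ is extended by exactly one immediate successor of $s$ in $S$.
\end{enumerate}
The \emph{level set} of $S$ is $\{n:S\cap T(n)\neq\emptyset\}$. The \emph{upper Banach density} of a sequence $(a_n)$ in $[0,1]$ is $\lim_{H}\sup_I\ave_{n\in I}a_n$, where $I$ ranges over the intervals of length $H$. The upper Banach density of $A\subseteq T$ is that of the sequence $|A\cap T(n)|/|T(n)|$.

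H. Furstenberg and B. Weiss \cite{FW} extended Szemer\'edi's theorem to trees as follows; see \cite{PST} for a combinatorial proof and \cite{BF,FSk} for products of trees.

\begin{thm}\label{FW}
Let $\beta,r$ be positive integers and $\delta>0$. If $H$ is large enough, then every subset of the $\beta$-homogeneous tree of height $H$ whose average density over the levels is at least $\delta$ contains a strong subtree whose level set is an arithmetic progression of length $r$.
\end{thm}

K. Tyros \cite{Ty} deduced that a subset of $T$ of positive upper density contains an infinite strong subtree whose level set is a van der Waerden set. That level set is assembled from finite progressions which are unrelated to each other. An infinite sumset is much more rigid: a gap, once chosen, has to be used infinitely often, above more and more nodes. Our main result is that this can be done.

\begin{thm}\label{main}
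Let $T$ be an infinite homogeneous tree, let $A\subseteq T$ have positive upper Banach density, and let $k$ be a positive integer. Then there exist $t\in\nn$, an infinite $B\subseteq\nn$ and a strong subtree $S\subseteq A$ whose level set is a van der Waerden set containing $t+\FS_k(B)$.
\end{thm}

Discarding levels, we may also make the level set equal to $t+\FS_k(B)$. The case $\beta=1$ is Theorem \ref{KMRR} together with Szemer\'edi's theorem. As far as we know, for $\beta\meg2$ it was not known even that the level set can contain a set $B+C$ with $B$ and $C$ infinite.

We have two companion results. The first concerns several trees. R. Laver \cite{La} extended the Halpern--L\"auchli theorem to perfect subtrees of infinitely many trees, and P. Dodos, V. Kanellopoulos and N. Karagiannis \cite{DKK} proved the density version for strong subtrees of finitely many trees. Neither result gives additive information about the levels. We denote by $\partial T=[\beta]^{\nn}$ the space of branches of $T$, with the uniform measure.

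\begin{thm}\label{perfect}
Let $(T_i)$ be a finite or infinite sequence of infinite homogeneous trees with branching numbers at least $2$. Let $(E_n)$ be clopen subsets of $\prod_i\partial T_i$ whose measures have positive upper Banach density. Then for every $k$ there exist $t\in\nn$, an infinite $B\subseteq\nn$ and nonempty perfect sets $P_i\subseteq\partial T_i$ such that $\prod_iP_i\subseteq E_n$ for all $n\in t+\FS_k(B)$.
\end{thm}

The second concerns products of finite sets. S. Todorcevic and Tyros \cite{TT} obtained its conclusion on an infinite set of levels, with sets $I_q$ of prescribed sizes, and Tyros \cite{Ty} obtained it on a van der Waerden set. Following \cite{Ty}, a family $\ff$ of nonempty finite sets of positive integers is \emph{uniformly density regular} if, for every $\ee>0$, every subset of density $\ee$ of any sufficiently long interval contains a member of $\ff$. The arithmetic progressions of a given length are an example.

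\begin{thm}\label{products}
Let $\delta>0$, let $k$ be a positive integer and let $(\ff_q)$ be uniformly density regular families. There are integers $N_q$, depending only on $\delta,k,\ff_0,\dots,\ff_q$, with the following property. Suppose that $n_q\meg N_q$ for all $q$, and that the densities of the sets $D_\ell\subseteq\prod_{q<\ell}[n_q]$ have upper Banach density at least $\delta$. Then there exist $t\in\nn$, an infinite $B\subseteq\nn$ and sets $I_q\in\ff_q$ with $I_q\subseteq[n_q]$ such that $\prod_{q<\ell}I_q\subseteq D_\ell$ for all $\ell\in t+\FS_k(B)$.
\end{thm}

Theorem \ref{KMRR} can be applied along one branch, but the resulting set $B$ depends on the branch. We need one $B$ for a perfect set of branches, and in Theorem \ref{main} these branches must split at exactly the prescribed levels. We use the strategy of \cite{KMRR2}. The idea of building $B$ from a \emph{progressive measure} comes from there, and so does the construction of such a measure from arithmetic progressions in a nilfactor with a fixed starting point. In \cite{KMRR2} the starting point is a generic point of an ergodic system, and the intervals of averaging are adapted to the set. Our intervals cannot be adapted to a random branch. We replace the generic point by a measure which we call an anchor. This gives a progressive measure which has a measurable parameter and respects the symmetries of that parameter. The other new ingredient is Lemma \ref{outer}, which allows the splitting.

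Section \ref{s2} recalls the results we use on nilsequences, and Section \ref{s3} constructs the progressive measure. Theorem \ref{main} is proved in Sections \ref{s4} and \ref{s5}, and Theorems \ref{perfect} and \ref{products} in Section \ref{s6}. Section \ref{s7} gives examples which limit further extensions. We do not settle whether Theorem \ref{main} holds for level products of two or more trees. Throughout, we assume without loss of generality that $k\meg2$.

\section{Nilsequences and multiple correlations}\label{s2}

A bounded sequence $z:\zz\to\rr$ is \emph{null} if the averages of $|z|$ over intervals tend to $0$ uniformly as the lengths tend to infinity. A \emph{basic nilsequence} has the form $F(g^n\Gamma)$, where $G/\Gamma$ is a compact nilmanifold, $g\in G$ and $F$ is continuous. It is convenient to call $z$ a \emph{nilsequence} if, for some $a\meg1$, each of the sequences $n\mapsto z(an+r)$ is a uniform limit of basic nilsequences. Nilsequences form a shift-invariant algebra, closed under composition with continuous functions. For the next fact see \cite{HK2,Le1}.

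\begin{fact}\label{nil}
Let $z_1,\dots,z_r$ be nilsequences.
\begin{enumerate}
\item[(i)] The orbit closure of $(z_1,\dots,z_r)$ under the shift, in the product topology, is minimal and uniquely ergodic, and it consists of tuples of nilsequences. In particular, a null nilsequence is zero.
\item[(ii)] If $L_1,\dots,L_r:\zz^2\to\zz$ are affine, then the averages of $\prod_iz_i(L_i(b,h))$ over rectangles converge as both side lengths tend to infinity. In particular, the iterated limits exist and equal the joint limit.
\end{enumerate}
\end{fact}

A \emph{system} is a probability space with an invertible measure preserving map $R$. We denote by $\mathcal I$ its invariant $\sigma$-algebra. The \emph{path} of a function $\varphi$ at $\omega$ is the sequence $n\mapsto\varphi(R^n\omega)$. A bounded function is \emph{nil} if almost all of its paths are nilsequences. It is \emph{uniform} if all of its Host--Kra seminorms \cite{HK1} vanish; this property depends only on the distribution of the path.

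\begin{thm}\label{HK}
Let $f_0,\dots,f_r$ be bounded functions on a system, let $a_1,\dots,a_r$ be distinct positive integers, and set $\Pi_n=f_0\prod_{i=1}^rf_i\circ R^{a_in}$.
\begin{enumerate}
\item[(i)] \cite{HK1,Le2} The averages of $\Pi_n$ over intervals whose lengths tend to infinity converge in $L^2$, to a limit which does not depend on the intervals.
\item[(ii)] \cite{BHK,Le3} The sequence $\int\Pi_n$ is the sum of a nilsequence and a null sequence.
\item[(iii)] \cite[Section 4]{BHK} If one of $f_1,\dots,f_r$ is uniform, then the sequence $\|\ave(\Pi_n|\mathcal I)\|_1$ is null.
\item[(iv)] \cite{HK1}, \cite[Proposition 3.1]{CFH} A bounded function which is orthogonal to all nil functions is uniform.
\end{enumerate}
\end{thm}

These results are stated for standard probability spaces, and (iii) for ergodic systems. The form above follows by passing to the factor generated by the given functions and to its ergodic components.

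We also use Szemer\'edi's theorem in the form due to P. Varnavides \cite{Va}. For all $r$ and $\ee>0$ there is $v(r,\ee)\in(0,1]$ such that, for large $N$, every subset of $[N]$ with at least $\ee N$ elements contains at least $v(r,\ee)N^2$ progressions $u,u+d,\dots,u+rd$ with $d\meg1$.

\section{A progressive measure with a parameter}\label{s3}

Let $X$ be a countable product of finite sets, with the product $\lambda$ of the uniform measures. Let $\sym$ be a locally finite group of $\lambda$-preserving homeomorphisms of $X$. Let $(\Phi_N)$ be intervals of $\nn$ with $|\Phi_N|\to\infty$ and $\min\Phi_N\to\infty$. We fix a nonprincipal ultrafilter $\mathcal U$ and define the shift-invariant \emph{mean} of a bounded sequence by
\[
\mm_n\,a_n=\lim_{N\to\mathcal U}\ave_{n\in\Phi_N}a_n.
\]
The mean of a set of integers is the mean of its indicator.

A \emph{process} is a bounded Borel function $g:X\times\zz\to\rr$. We set
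\[
Rg(x,n)=g(x,n+1)\quad\text{and}\quad M(g)=\mm_n\int g(x,n)\,d\lambda(x).
\]
Functions on $X$ are regarded as processes which do not depend on $n$.

The positive functional $M$ is represented by a measure on the spectrum of the algebra of processes. Let $\Omega$ be the spectrum of the $L^\infty$ space of this measure. Then $\Omega$ is compact and totally disconnected, and it carries a Radon probability measure $\mu$ with $C(\Omega)=L^\infty(\mu)$. That is, every bounded measurable function is $\mu$-almost everywhere equal to exactly one continuous function, and we always use this representative. Each process $g$ defines an element of $C(\Omega)$, still denoted by $g$, with $\int g\,d\mu=M(g)$. This correspondence respects sums, products and composition with continuous functions. The shift $R$ and the group $\sym$ act on $\Omega$ by $\mu$-preserving homeomorphisms, $R$ commutes with $\sym$, and $Rg=g\circ R$. The inclusion of $C(X)$ gives a continuous $R$-invariant map $x:\Omega\to X$ with distribution $\lambda$. For every bounded Borel function $a$ on $X$ we have $a=a\circ x$ almost everywhere.

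For $g\in C(\Omega)$ let $g^{(i)}$ be its composition with the $i$-th projection of $\Omega^k$. For a measure $\sigma$ on $\Omega^k$ we write $\sigma(g_1,\dots,g_k)=\int\prod_ig_i^{(i)}\,d\sigma$.

\begin{prop}\label{prog}
There is a function $\psi$, depending only on $k$ and satisfying $0<\psi(\alpha)\mik\alpha$ for $0<\alpha\mik1$, and there is a Radon probability measure $\sigma$ on $\Omega^k$ with the following properties.
\begin{enumerate}
\item[(a)] $\sigma$ is invariant under $R_*=R\times R^2\times\dots\times R^k$ and under the diagonal action of $\sym$. Its marginals are at most $k\mu$. Almost surely the $k$ coordinates have the same image $x$ in $X$, and $x$ has distribution $\lambda$.
\item[(b)] If $f$ is a $[0,1]$-valued process with $M(f)\meg\alpha$, then there is $t\in\nn$ with $\sigma(R^tf,\dots,R^tf)\meg\psi(\alpha)$.
\item[(c)] If $g_1,\dots,g_k$ are $[0,1]$-valued processes with $\sigma(g_1,\dots,g_k)\meg\alpha$, then the set of $b$ such that
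\[
\sigma\big(g_1(\cdot,b)\cdot g_1R^bg_2,\ g_2R^bg_3,\ \dots,\ g_{k-1}R^bg_k,\ g_k\big)\meg\psi(\alpha)
\]
has positive mean. Here $g_1(\cdot,b)$ is a function on $X$.
\end{enumerate}
\end{prop}

The rest of this section is devoted to the proof. Let $\mathcal N$ be the algebra of nil functions on $(\Omega,\mu,R)$, and let $\mathcal Z$ be the $\sigma$-algebra it generates. We write $\widetilde g=\ave(g|\mathcal Z)$. The algebra $\mathcal N$ contains the invariant functions and is closed under composition with continuous functions. Hence every $[0,1]$-valued $\mathcal Z$-measurable function is an $L^1$ limit of $[0,1]$-valued elements of $\mathcal N$.

We call a process $c$ a \emph{clock} if $c(x,\cdot)$ is a nilsequence for almost every $x$.

\begin{fact}\label{nilpart}
Let $\gamma$ be a $[0,1]$-valued process such that, for almost every $x$, the sequence $\gamma(x,\cdot)$ is the sum of a nilsequence and a null sequence. Then there is a $[0,1]$-valued clock $c$ such that $\gamma(x,\cdot)-c(x,\cdot)$ is null for almost every $x$.
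\end{fact}

\begin{proof}
Let $Y_x$ be the set of $z\in[0,1]^\zz$ such that the shifts of $\gamma(x,\cdot)$ visit every neighbourhood of $z$ along a set of positive upper density. By minimality, $Y_x$ is the orbit closure of the nilsequence in the decomposition of $\gamma(x,\cdot)$. By Fact \ref{nil}(i), this nilsequence is the only $z\in Y_x$ for which $z-\gamma(x,\cdot)$ is null. These conditions on $(x,z)$ are Borel, and a function with Borel graph is Borel.
\end{proof}

The measure $\kappa$ of the next lemma is the \emph{anchor}. It sets all clocks to time zero without changing the distribution of the invariant functions.

\begin{lem}\label{anchor}
There is an $\sym$-invariant Radon probability measure $\kappa$ on $\Omega$ with the following properties.
\begin{enumerate}
\item[(i)] $\int\varphi\,d\kappa=\int\varphi\,d\mu$ for every $R$-invariant $\varphi\in C(\Omega)$.
\item[(ii)] If $c$ is a clock, then for $\kappa$-almost every $\omega$ we have $c(R^n\omega)=c(x(\omega),n)$ for all $n$.
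\item[(iii)] If $\varphi\in\mathcal N$, then for $\kappa$-almost every $\omega$ the path of $\varphi$ at $\omega$ is a nilsequence with average $\ave(\varphi|\mathcal I)(\omega)$.
\end{enumerate}
Moreover, every clock belongs to $\mathcal N$.
\end{lem}

\begin{proof}
In a space of uniformly bounded sequences, or of tuples of such sequences, let $\chi$ range over a countable family of nonnegative continuous functions of finitely many coordinates such that the sets $\{\chi>0\}$ form a base.

Let $c=(c_1,\dots,c_r)$ be a tuple of clocks. The product of the process $\chi\big((R^nc)_n\big)$ with the indicator of
\[
\{x:\chi\text{ vanishes on the orbit of }c(x,\cdot)\}
\]
is the zero process. Hence, for $\mu$-almost every $\omega$, the path of $c$ at $\omega$ lies in the orbit closure of $c(x(\omega),\cdot)$. By Fact \ref{nil}(i), clocks therefore belong to $\mathcal N$.

Given $\ee>0$, minimality also shows that for $\mu$-almost every $\omega$ there is a least $p(\omega)\in\nn$ such that all the functions $|c_j-c_j(\cdot,0)|$ are smaller than $\ee$ at $R^{p(\omega)}\omega$. The image of $\mu$ under $\omega\mapsto R^{p(\omega)}\omega$ satisfies (i), and it gives each of these functions integral at most $\ee$. By compactness, there is a probability measure $\kappa$ which satisfies (i) and
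\begin{equation}\label{e1}
\int|c-c(\cdot,0)|\,d\kappa=0\quad\text{for every clock }c.
\end{equation}
The set of such measures is compact, convex and $\sym$-invariant. Averaging over finite subgroups of $\sym$ and passing to a cluster point, we make $\kappa$ invariant under $\sym$. By (i) and approximation in $L^1(\lambda)$, the identity $a=a\circ x$ holds $\kappa$-almost everywhere as well. Now (ii) is \eqref{e1} for the clocks $R^nc$.

For (iii), let $e_\chi\in C(\Omega)$ represent the indicator of the set of $\omega$ such that $\chi$ vanishes on the orbit of the path of $\varphi$ at $\omega$. Set
\[
Y(\omega)=\{z:\chi(z)=0\text{ whenever }e_\chi(\omega)=1\}.
\]
The continuous function $e_\chi\cdot\chi\big((R^n\varphi)_n\big)$ vanishes $\mu$-almost everywhere, hence everywhere. Thus the path at \emph{every} $\omega$ lies in $Y(\omega)$. For $\mu$-almost every $\omega$, the set $Y(\omega)$ is the orbit closure of a nilsequence with average $\ave(\varphi|\mathcal I)(\omega)$. This is a property of the values of countably many invariant continuous functions, and by (i) these have the same joint distribution under $\kappa$ as under $\mu$. By inner regularity, the property holds $\kappa$-almost everywhere. Fact \ref{nil}(i) now gives (iii).
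\end{proof}

\begin{proof}[Proof of Proposition \ref{prog}]
For $\varphi_1,\dots,\varphi_k\in\mathcal N$ we define
\[
\xi(\varphi_1,\dots,\varphi_k)=\int\lim_{H\to\infty}\ave_{h\in[H]}\prod_{i=1}^k\varphi_i(R^{ih}\omega)\,d\kappa(\omega).
\]
The average of a nonnegative sequence along the multiples of $i$ is at most $i$ times its full average. So Lemma \ref{anchor} gives, for every $i$,
\begin{equation}\label{e2}
|\xi(\varphi_1,\dots,\varphi_k)|\mik k\,\|\varphi_i\|_{L^1(\mu)}\prod_{j\neq i}\|\varphi_j\|_\infty.
\end{equation}
Hence $\xi$ extends to a positive multilinear form on the bounded $\mathcal Z$-measurable functions, still satisfying \eqref{e2}. We set
\[
\sigma(g_1,\dots,g_k)=\xi(\widetilde g_1,\dots,\widetilde g_k).
\]
This positive multilinear form is finitely additive on clopen boxes, so it defines a Radon probability measure on $\Omega^k$.

The measure $\sigma$ is invariant under $R_*$ because the average over $h$ is shift-invariant, and under $\sym$ because $\kappa$ is. The bound on the marginals is \eqref{e2}. An $R$-invariant factor can be moved from any argument of $\sigma$ to any other, and $\sigma(\varphi,1,\dots,1)=\int\varphi\,d\mu$ for invariant $\varphi$. This proves (a).

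We set
\[
\delta_0=\frac{\alpha}{4}\,v\Big(k!,\frac{\alpha}{16}\Big)\Big(\frac\alpha8\Big)^{k+1}
\quad\text{and}\quad\psi(\alpha)=\frac{\delta_0^2}{2}.
\]
Below, $\eta$ is an arbitrary real with $0<\eta\mik\alpha/(2k^2)$.

For (b), choose a $[0,1]$-valued $\varphi\in\mathcal N$ with $\|\varphi-\widetilde f\|_1\mik\eta$. By Lemma \ref{anchor}, with $\kappa$-probability at least $\alpha/4$ the path $z$ of $\varphi$ has average at least $\alpha/4$. For such a path the set $\{n:z(n)\meg\alpha/8\}$ has lower density at least $\alpha/8$. By Varnavides' theorem, the limit of the averages of $\prod_iz(t+ih)$ over $(t,h)\in[N]^2$ is then at least $4\delta_0/\alpha$. Fact \ref{nil}(ii) and \eqref{e2} give
\[
\liminf_{H\to\infty}\ave_{t\in[H]}\,\sigma(R^tf,\dots,R^tf)\meg\delta_0-k^2\eta,
\]
and (b) follows on taking $\eta$ small.

We turn to (c). Define a $[0,1]$-valued process $\gamma$ by
\[
\gamma(x,b)=\ave_\sigma\Big(\prod_{i\mik k}g_i^{(i)}\prod_{i<k}(R^bg_{i+1})^{(i)}\,\Big|\,x\Big).
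\]
The quantity in (c) equals $\int g_1(x,b)\gamma(x,b)\,d\lambda$. It is therefore enough to show that $M(g_1\gamma)\meg\delta_0^2$.

If $b=k!\,n+r$, then
\begin{equation}\label{e3}
(R^bg)^{(i)}=(R^rg)^{(i)}\circ R_*^{(k!/i)n}.
\end{equation}
Disintegrate over $x$ the standard factor of $(\Omega^k,\sigma,R_*)$ generated by $x$ and the functions $(R^ng_j)^{(i)}$. By \eqref{e3}, Theorem \ref{HK}(ii) applies to $\gamma(x,\cdot)$ on each residue class modulo $k!$, for almost every $x$. So Fact \ref{nilpart} gives a $[0,1]$-valued clock $c$ such that $\gamma(x,\cdot)-c(x,\cdot)$ is almost surely null. In particular $M(|\gamma-c|)=0$.

Choose $[0,1]$-valued $\varphi_i\in\mathcal N$ with $\|\varphi_i-\widetilde g_i\|_1\mik\eta$, and let $z_i$ be the path of $\varphi_i$ at $\omega$. For $\kappa$-almost every $\omega$ we may set
\[
\Gamma(b)=\lim_{H\to\infty}\ave_{h\in[H]}\prod_{i\mik k}z_i(ih)\prod_{i<k}z_{i+1}(b+ih).
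\]
Let $\gamma'(x,b)=\ave_\kappa(\Gamma(b)\,|\,x)$.

\medskip
\noindent\textbf{Claim 1:} $\limsup_H\ave_{b\in[H]}\int|c(x,b)-\gamma'(x,b)|\,d\lambda\mik2k^2\eta$.
\medskip

Let $u\in C(\Omega)$ satisfy $\widetilde u=0$. We first check that $u^{(i)}$ is uniform in $(\Omega^k,\sigma,R_*)$. The $i$-th marginal of $\sigma$ is $\rho\mu$, where $\rho$ is bounded and $R^i$-invariant. If $\varphi$ is nil in $(\Omega,\rho\mu,R^i)$, then $\rho\varphi\in\mathcal N$, as one sees on each residue class modulo $i$. Hence $\int u\varphi\rho\,d\mu=0$, and Theorem \ref{HK}(iv) applies.

By \eqref{e3} and Theorem \ref{HK}(iii), we may now replace each $R^bg_{i+1}$ by $R^b\widetilde g_{i+1}$ in the definition of $\gamma$. The $L^1(\lambda)$ norms of the resulting errors form a null sequence in $b$. For a Borel function $a$ on $X$ with $|a|\mik1$ we have
\[
\sigma(a\,g_1R^b\widetilde g_2,\dots,g_{k-1}R^b\widetilde g_k,g_k)
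=\xi(a\,\widetilde g_1R^b\widetilde g_2,\dots,\widetilde g_{k-1}R^b\widetilde g_k,\widetilde g_k).
\]
By \eqref{e2}, replacing every $\widetilde g_i$ by $\varphi_i$ changes this by at most $2k^2\eta$, and the result is $\int a\gamma'(\cdot,b)\,d\lambda$. Since $\gamma(x,\cdot)-c(x,\cdot)$ is almost surely null, the claim follows.

\medskip
\noindent\textbf{Claim 2:} $\lim_H\ave_{b\in[H]}\int z_1(b)\Gamma(b)\,d\kappa\meg\delta_0$.
\medskip

By \eqref{e2}, $\xi(\varphi_1,\dots,\varphi_k)\meg\alpha/2$. So, with $\kappa$-probability at least $\alpha/4$, the set
\[
\Lambda=\Big\{h\meg1:\prod_iz_i(ih)\meg\alpha/8\Big\}
\]
has lower density at least $\alpha/8$. Suppose that $u,u+d,\dots,u+k!\,d$ lie in $\Lambda\cap[N]$, and set $h=u$ and $b=u+k!\,d$. For $0\mik i<k$ the number
\[
\frac{b+ih}{i+1}=u+\frac{k!}{i+1}\,d
\]
belongs to $\Lambda$, so $z_{i+1}(b+ih)\meg\alpha/8$. Therefore
\[
z_1(b)\prod_{i\mik k}z_i(ih)\prod_{i<k}z_{i+1}(b+ih)\meg(\alpha/8)^{k+1}.
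\]
Different progressions give different pairs $(b,h)\in[N]^2$. The claim follows from Varnavides' theorem and Fact \ref{nil}(ii).

\medskip
We can now finish. Since $c\in\mathcal N$, we have $M(g_1\gamma)=\int\widetilde g_1c\,d\mu\meg\int\varphi_1c\,d\mu-\eta$. Lemma \ref{anchor}, applied to the nil function $\varphi_1c$ and the clock $c$, gives
\[
\int\varphi_1c\,d\mu=\lim_{H\to\infty}\ave_{b\in[H]}\int z_1(b)\,c(x,b)\,d\kappa.
\]
Both $z_1(b)$ and $\Gamma(b)$ take values in $[0,1]$, so
\[
\int z_1(b)\gamma'(x,b)\,d\kappa
=\int\ave_\kappa(z_1(b)|x)\,\ave_\kappa(\Gamma(b)|x)\,d\lambda
\meg\Big(\int z_1(b)\Gamma(b)\,d\kappa\Big)^2.
\]
By the two claims and convexity, $M(g_1\gamma)\meg\delta_0^2-(2k^2+1)\eta$. Letting $\eta\to0$ completes the proof.
\end{proof}

The following bookkeeping is common to all three applications. Given $t\in\nn$, a \emph{pattern} is a tuple $\bF=(F_1,\dots,F_k)$ of finite sets with $F_1\supseteq\dots\supseteq F_k=\{t\}$ and $\min F_1=t$. The \emph{initial} pattern is $(\{t\},\dots,\{t\})$. For $b>\max F_1$ we define a pattern $\bF^b$ by
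\[
F_i^b=F_i\cup(b+F_{i+1})\quad(i<k),\qquad F_k^b=F_k.
\]
We call $b+F_1$ the \emph{cluster} of this step. Suppose that we start from the initial pattern and apply $b_1<b_2<\cdots$ successively. At each stage, $F_i$ consists of $t$ plus the sums of at most $k-i$ distinct terms chosen so far, the empty sum included. Hence the union of all the clusters is $t+\FS_k(\{b_1,b_2,\dots\})$.

\section{Splitting at prescribed levels}\label{s4}

Let $T$ be the infinite $\beta$-homogeneous tree and let $A$ be as in Theorem \ref{main}. We choose the intervals $\Phi_N$ so that the average density of $A$ over the levels in $\Phi_N$ has a positive limit. We apply Section \ref{s3} to $X=(\partial T)^\nn$, with $\sym$ the group of finitary permutations of the coordinates $x_j$.

For a node $w$ let $[w]$ be the set of branches through $w$. For a function $\varphi$ on $\partial T$ let $\varphi(w)$ be its average over $[w]$, and let $P_\ell\varphi(y)=\varphi(y|\ell)$, where $y|\ell$ is the initial segment of $y$ of length $\ell$.

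\begin{fact}\label{bad}
Let $\varphi,\varphi'$ be bounded nonnegative functions on $\partial T$ and let $m,h\in\nn$. Let $Z$ be the set of $y$ such that $\varphi'(w)=0$ for some $w\in T(m+h)$ extending $y|m$. Then
\[
\int_Z\varphi\mik\beta^h\int(P_m\varphi-P_{m+h}\varphi')_+.
\]
\end{fact}

\begin{proof}
If $u\in T(m)$ has such an extension $w$, then the integrand on the right equals $\varphi(u)$ on $[w]$, and $[w]$ has relative measure $\beta^{-h}$ in $[u]$.
\end{proof}

Let $F\subseteq\nn$ be finite and nonempty. For $m\in\nn$ set $g_F(y,m)=1$ if $A$ contains a strong subtree with level set $m+F$ whose root extends $y|m$. Set $g_F(y,m)=0$ otherwise, and also for $m<0$. We denote by $g_{F,j}$ the process $(x,m)\mapsto g_F(x_j,m)$.

\begin{lem}\label{inner}
Let $F,F'\subseteq\nn$ be finite and nonempty. Then
\[
\lim_{b\to\infty}\mm_m\int g_F(y,m)\,g_{F'}(y,m+b)\big(1-g_{F\cup(b+F')}(y,m)\big)\,dy=0.
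\]
\end{lem}

\begin{proof}
Let $h=\max F+1$, let $b\meg h$, and write $G_n=g_{F'}(\cdot,n)$. Suppose that $g_F(y,m)=1$ and that $G_{m+b}(w)>0$ for every $w\in T(m+h)$ extending $y|m$. Take a subtree witnessing $g_F(y,m)=1$. Above each immediate successor of each of its maximal nodes we can attach a strong subtree in $A$ with level set $m+b+F'$. Hence $g_{F\cup(b+F')}(y,m)=1$.

By Fact \ref{bad}, the integral in the statement is therefore at most
\[
\beta^h\|P_{m+h}G_{m+b}-P_mG_{m+b}\|_2.
\]
Substituting $n=m+b$, we see that its mean is at most $\beta^h\sqrt{\Delta_b}$, where
\[
\Delta_b=\mm_n\|P_{n-b+h}G_n-P_{n-b}G_n\|_2^2.
\]
Martingale differences are orthogonal, so $\sum_b\Delta_b\mik h$. Thus $\Delta_b\to0$.
\end{proof}

For $j\in\nn$ consider the following random variable on $(\Omega^k,\sigma)$:
\[
W_j=\Big(x_j,\ \big((R^ng_{F,j})^{(i)}\big)_{F,n,i}\Big).
\]
The sequence $(W_j)$ is exchangeable. By de Finetti's theorem, it is conditionally independent and identically distributed given a parameter $\theta$, whose distribution we denote by $\nu$. The $x_j$ are independent and uniform, so by the law of large numbers their conditional distribution is uniform as well.

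For an event $\mathcal E$ concerning the second component of $W_j$, let $\rho_{\mathcal E}(\theta,y)$ be its conditional probability given $\theta$ and $x_j=y$. Then, for every bounded Borel function $a$,
\begin{equation}\label{e4}
\int a(x_1,\dots,x_q)\prod_{j=1}^q\mathbf 1_{\mathcal E}(W_j)\,d\sigma
=\iint a(y_1,\dots,y_q)\prod_{j=1}^q\rho_{\mathcal E}(\theta,y_j)\,dy\,d\nu.
\end{equation}
Let $\bF$ be a pattern and let $b\in\zz$. We use two such events:
\begin{enumerate}
\item[(i)] $\mathcal E_\bF$ is the event that $g_{F_i,j}^{(i)}=1$ for all $i\mik k$;
\item[(ii)] $\mathcal E_{\bF,b}$ is the event that, in addition, $(R^bg_{F_{i+1},j})^{(i)}=1$ for all $i<k$.
\end{enumerate}
We write $\rho_\bF$ and $\rho_{\bF,b}$ for their conditional probabilities. Clearly $\rho_{\bF,b}\mik\rho_\bF$. The marginals of $\sigma$ are at most $k\mu$, so Lemma \ref{inner} gives
\begin{equation}\label{e5}
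\lim_{b\to\infty}\iint(\rho_{\bF,b}-\rho_{\bF^b})_+\,dy\,d\nu=0.
\end{equation}

The next lemma says that $\rho_{\bF,b}$ hardly depends on the digits of $y$ near position $b$. Martingale convergence does not suffice here, because the function itself changes with $b$.

\begin{lem}\label{outer}
For every pattern $\bF$ and every positive integer $h$,
\[
\mm_b\iint|P_{b+h}\rho_{\bF,b}-P_b\rho_{\bF,b}|^2\,dy\,d\nu=0.
\]
\end{lem}

\begin{proof}
Set $e(\ell,b)=\iint(P_\ell\rho_{\bF,b})^2\,dy\,d\nu$. This is nondecreasing in $\ell$, and we must show that the number $\Delta=\mm_b\big(e(b+h,b)-e(b,b)\big)$ is zero.

Let $\sigma_\ell$ be $\sigma$ conditioned on the event $x_1|\ell=x_2|\ell$. It is invariant under $R_*$. For $i<k$ and $n\in\zz$ set $\zeta_i(n)=\big(R^n(g_{F_{i+1},1}\,g_{F_{i+1},2})\big)^{(i)}$. By \eqref{e4},
\[
e(\ell,b)=\int\mathbf 1_{\mathcal E_\bF}(W_1)\,\mathbf 1_{\mathcal E_\bF}(W_2)\prod_{i<k}\zeta_i(b)\,d\sigma_\ell.
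\]
Let $\tau_\ell$ be the distribution of $(\zeta_i(\ell+\cdot))_{i<k}$ under $\sigma_\ell$. This is a measure on $(\{0,1\}^\zz)^{k-1}$, invariant under the map which shifts the $i$-th sequence by $i$ for every $i$. The weak limit $\tau=\lim_{N\to\mathcal U}\ave_{\ell\in\Phi_N}\tau_\ell$ has the same invariance.

For a multiple $H$ of $k!$ with $H\meg2h$, define
\[
d_H(\ell)=\ave_{j\in[H]}\big(e(\ell,\ell-j)-e(\ell,\ell+j-1)\big).
\]
Then
\[
\mm_\ell|d_H(\ell)|\mik\int\Big|\ave_{-H\mik n<0}\prod_{i<k}z_i(n)-\ave_{0\mik n<H}\prod_{i<k}z_i(n)\Big|\,d\tau(z).
\]
On each residue class modulo $k!$, these two averages are multiple ergodic averages for $\tau$, as in \eqref{e3}. By Theorem \ref{HK}(i), the right-hand side tends to $0$ as $H\to\infty$.

On the other hand, shift invariance of $\mm$ and monotonicity in $\ell$ give
\[
\mm_\ell\,d_H(\ell)=\ave_{j\in[H]}\,\mm_b\big(e(b+j,b)-e(b-j+1,b)\big)\meg\Delta/2,
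\]
since every term is nonnegative and the terms with $j\meg h$ are at least $\Delta$. Hence $\Delta=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

We say that a finite nonempty set $Q$ of nodes is \emph{$\bF$-good} if
\[
\nu\{\theta:\rho_\bF(\theta,w)>0\text{ for all }w\in Q\}>0.
\]
Let $L\subseteq\nn$ be finite. An \emph{extension of $Q$ along $L$} assigns to each $w\in Q$ a strong subtree contained in $A$, with level set $L$, whose root extends $w$. Its \emph{frontier} is the set of all immediate successors in $T$ of the maximal nodes of these subtrees.

\begin{lem}\label{step}
Let $Q$ be $\bF$-good.
\begin{enumerate}
\item[(i)] For arbitrarily large $b$, there is an extension of $Q$ along $b+F_1$ whose frontier is $\bF^b$-good.
\item[(ii)] For every $r$, there is an extension of $Q$ along an arithmetic progression of length $r$ whose frontier is $\bF$-good.
\end{enumerate}
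\end{lem}

\begin{proof}
Write $Q=\{w_1,\dots,w_q\}$ and consider the processes
\[
g_1=\prod_{j=1}^q\mathbf 1_{[w_j]}(x_j)\,g_{F_1,j},\qquad g_i=\prod_{j=1}^qg_{F_i,j}\quad(2\mik i\mik k).
\]
By \eqref{e4}, the goodness of $Q$ means that $\sigma(g_1,\dots,g_k)>0$. By Proposition \ref{prog}(c) and \eqref{e4}, there are $\alpha>0$ and a set $\Lambda$ of positive mean such that, for all $b\in\Lambda$,
\begin{equation}\label{e6}
\iint\prod_{j=1}^q\mathbf 1_{[w_j]}(y_j)\,g_{F_1}(y_j,b)\,\rho_{\bF,b}(\theta,y_j)\,dy\,d\nu\meg\alpha.
\end{equation}
We may assume that every element of $\Lambda$ exceeds $\max F_1$ and the lengths of the nodes in $Q$.

(i) Let $h=\max F_1+1$. By \eqref{e5} and Lemma \ref{outer}, the sequence
\[
\eta_b=\iint(P_b\rho_{\bF,b}-P_{b+h}\rho_{\bF^b})_+\,dy\,d\nu
\]
has mean zero. So there are arbitrarily large $b\in\Lambda$ with $q\beta^h\eta_b<\alpha$. Fix one of them. For $u\in T(b)$, call $(\theta,u)$ \emph{bad} if $\rho_{\bF^b}(\theta,w)=0$ for some $w\in T(b+h)$ extending $u$. By Fact \ref{bad}, the points $(\theta,y)$ at which some $(\theta,y_j|b)$ is bad contribute less than $\alpha$ to \eqref{e6}.

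Since $T(b)$ is finite, there are nodes $u_j\in T(b)$ extending $w_j$, and a set $\Theta$ with $\nu(\Theta)>0$, such that $g_{F_1}(\cdot,b)=1$ on each $[u_j]$ and no pair $(\theta,u_j)$ with $\theta\in\Theta$ is bad. Choose above each $u_j$ a strong subtree in $A$ with level set $b+F_1$. The frontier consists of nodes of $T(b+h)$ which extend some $u_j$, so $\Theta$ witnesses that it is $\bF^b$-good.

(ii) Let $A_\theta$ be the set of $w\in A$ such that $\rho_\bF(\theta,w')>0$ for every immediate successor $w'$ of $w$. Inequality \eqref{e6} remains true with $\rho_\bF$ in place of $\rho_{\bF,b}$. Now call $(\theta,u)$, with $u\in T(b)$, bad if $\rho_\bF(\theta,w)=0$ for some $w\in T(b+t+1)$ extending $u$. By Fact \ref{bad} and martingale convergence, the contribution of bad pairs tends to $0$ as $b\to\infty$.

If $g_{F_1}(y,b)=1$ and $(\theta,y|b)$ is not bad, then $y|b$ has an extension in $A_\theta\cap T(b+t)$, because $\min F_1=t$. Thus, for all large $b\in\Lambda$,
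\[
\iint\prod_{j=1}^q\mathbf 1_{[w_j]}(y_j)\,\mathbf 1_{A_\theta}\big(y_j|(b+t)\big)\,dy\,d\nu\meg\beta^{-qt}\alpha/2.
\]
The $q$-tuples of nodes of equal length form a $\beta^q$-homogeneous tree. Since $\Lambda$ has positive mean, there is $\alpha'>0$ such that the following holds for infinitely many $N$. For a set of $\theta$ of positive measure, some tuple of nodes of length $\min\Phi_N+t$ extends $(w_1,\dots,w_q)$, and above this tuple $A_\theta^q$ has average density at least $\alpha'$ over the levels in $\Phi_N+t$.

Fix a large such $N$. For each of these $\theta$, Theorem \ref{FW} gives a strong subtree in $A_\theta^q$, above the chosen tuple, whose level set is a progression of length $r$. There are finitely many possible subtrees, so one of them works for a set of $\theta$ of positive measure. Keep only those of its nodes which are reached through the directions $(a,\dots,a)$ with $a\in[\beta]$. The $q$ coordinate projections then form an extension of $Q$, and its frontier is $\bF$-good by the definition of $A_\theta$.
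\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f(x,n)=\mathbf 1_A(x_1|n)$ for $n\meg0$, and $f(x,n)=0$ for $n<0$. Then $M(f)>0$. By Proposition \ref{prog}(b), there is $t$ with $\sigma(R^tf,\dots,R^tf)>0$. Since $g_{\{t\},1}\meg R^tf$, the set consisting of the root of $T$ is good for the initial pattern.

We now apply parts (i) and (ii) of Lemma \ref{step} alternately, each time to the frontier of the preceding extension. In part (i) we choose $b_1<b_2<\cdots$, and in part (ii) we take $r=1,2,\dots$. Let $S$ be the union of all the finite subtrees obtained. Each node of a frontier is extended by the root of exactly one subtree of the next stage. Hence $S$ is a strong subtree contained in $A$. Its level set contains progressions of every length. It also contains all the clusters, whose union is $t+\FS_k(\{b_1,b_2,\dots\})$.
\end{proof}

\section{Proofs of Theorems \ref{perfect} and \ref{products}}\label{s6}

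In both proofs the intervals $\Phi_N$ are chosen so as to realize the upper Banach density in the hypothesis, and processes defined for $n\in\nn$ are extended by zero.

\begin{proof}[Proof of Theorem \ref{perfect}]
Let $X=\prod_i(\partial T_i)^\nn$, with coordinates $x_{i,j}$. Let $\sym$ be generated by the transpositions of two coordinates with the same $i$. A \emph{frame} consists of finite nonempty sets $J_i\subseteq\nn$ and nodes $w_{i,j}\in T_i$ for $j\in J_i$. We require that, for all but finitely many $i$, the set $J_i$ is a singleton and its node is the root. Given a frame, let $a$ be the indicator of the set where $x_{i,j}\in[w_{i,j}]$ for all $i$ and $j\in J_i$, and let
\[
f_F(x,n)=\prod_{s\in F}\ \prod_{(j_i)\in\prod_iJ_i}\mathbf 1_{E_{n+s}}\big((x_{i,j_i})_i\big).
\]
The frame is \emph{$\bF$-good} if $\sigma(af_{F_1},f_{F_2},\dots,f_{F_k})>0$. By Proposition \ref{prog}(b), for some $t$ the frame with one root in each tree is good for the initial pattern. We use two operations on good frames.

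\emph{Adding a cluster.} We have $f_{F_i}R^bf_{F_{i+1}}=f_{F_i^b}$. So Proposition \ref{prog}(c) gives arbitrarily large $b$ with
\[
\sigma\big(a\,f_{F_1}(\cdot,b)\,f_{F_1^b},\ f_{F_2^b},\dots,f_{F_k^b}\big)>0.
\]
The function $af_{F_1}(\cdot,b)$ is the indicator of a finite union of cylinders. We may therefore lengthen finitely many nodes so that the new frame is $\bF^b$-good and $f_{F_1}(\cdot,b)=1$ on its cylinder. Consequently $\prod_i\bigcup_{j\in J_i}[w_{i,j}]\subseteq E_n$ for all $n\in b+F_1$.

\emph{Splitting a node.} Fix $i$ and $j\in J_i$. Goodness says that a certain clopen set $U_j\subseteq\Omega^k$ has positive measure. For $l\notin J_i$ define $U_l$ in the same way, with the index $j$ replaced by $l$. These infinitely many events are exchangeable, so any two of them meet in a set of positive measure. The event $U_j\cap U_l$ is the one associated with the frame obtained by adding $l$ to $J_i$, with $w_{i,l}=w_{i,j}$. Almost surely $x_{i,j}\neq x_{i,l}$. Hence we may lengthen these two nodes to incomparable ones and keep the frame $\bF$-good.

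Alternate the two operations in such a way that every node is eventually split. Let $P_i$ be the intersection, over all stages, of the sets $\bigcup_{j\in J_i}[w_{i,j}]$. Then each $P_i$ is nonempty and perfect, and $\prod_iP_i\subseteq E_n$ for every $n$ in every cluster.
\end{proof}

For Theorem \ref{products} we need an averaging lemma from \cite[Section 4]{Ty}. For a uniformly density regular family $\ff$ and $\ee>0$, there are $N(\ff,\ee)$ and $0<\vartheta(\ff,\ee)\mik\ee$ with the following property. If $n\meg N(\ff,\ee)$ and the events $(V_i)_{i\in[n]}$ have average probability at least $\ee$, then $\bigcap_{i\in I}V_i$ has probability at least $\vartheta(\ff,\ee)$ for some $I\in\ff$ with $I\subseteq[n]$.

\begin{proof}[Proof of Theorem \ref{products}]
Set
\[
\ee_0=\psi(\delta),\qquad\ee_{q+1}=\vartheta(\ff_q,\psi(\ee_q)),\qquad N_q=N(\ff_q,\psi(\ee_q)).
\]
Let $X=\prod_q[n_q]$, and let $\sym$ be generated by the permutations of the individual sets $[n_q]$. For $w\in\prod_{q<\ell}[n_q]$ let $f_w(x,n)=\mathbf 1_{D_n}(x'|n)$, where $x'$ is obtained from $x$ by replacing its first $\ell$ coordinates with $w$. Let $U_\bF(w)\subseteq\Omega^k$ be the event that $(R^sf_w)^{(i)}=1$ for all $i\mik k$ and $s\in F_i$.

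We construct the sets $I_q$ in blocks. After each block we have a length $\ell$ and a pattern $\bF$ such that
\begin{equation}\label{e7}
\sigma\Big(\bigcap_{w\in J}U_\bF(w)\Big)\meg\ee_\ell,\quad\text{where }J=\prod_{q<\ell}I_q.
\end{equation}
For $\ell=0$ and a suitable initial pattern, this is Proposition \ref{prog}(b).

Given \eqref{e7}, apply Proposition \ref{prog}(c) to the processes $g_i=\prod_{w\in J}\prod_{s\in F_i}R^sf_w$. Choose a large $b$ as provided there, and let $\ell'=b+\max F_1$. For $v\in\prod_{\ell\mik q<\ell'}[n_q]$ set
\[
V_v=\bigcap_{w\in J}U_{\bF^b}(w\con v)
\]
if $(w\con v)|n\in D_n$ for all $w\in J$ and $n\in b+F_1$, and set $V_v=\emptyset$ otherwise. The event $V_v$ is invariant under the permutations of the sets $[n_q]$ with $\ell\mik q<\ell'$. So it is independent of these coordinates of $x$. The conclusion of Proposition \ref{prog}(c) therefore reads
\[
\ave_v\,\sigma(V_v)\meg\psi(\ee_\ell).
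\]
Apply the averaging lemma successively for $q=\ell,\dots,\ell'-1$, each time in the product of $\Omega^k$ with the remaining coordinates of $v$. Before the $q$-th application the probability is at least $\psi(\ee_q)$, and after it the probability is at least $\ee_{q+1}$.

We obtain $I_\ell,\dots,I_{\ell'-1}$ such that the events $V_v$ with $v\in\prod_{\ell\mik q<\ell'}I_q$ have an intersection of measure at least $\ee_{\ell'}$. This gives \eqref{e7} for $\ell'$ and $\bF^b$. Moreover, none of these events is empty, so $\prod_{q<n}I_q\subseteq D_n$ for every $n$ in the cluster $b+F_1$. The construction is complete.
\end{proof}

\section{Limits of the results}\label{s7}

In this section $T$ is the tree of finite sequences $w=(w_0,\dots,w_{n-1})$ in $\{0,1\}$. The first example shows that Theorem \ref{main} cannot be proved by finding a level set of positive density and then applying Theorem \ref{KMRR}.

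\begin{examp}
Let $\theta(w)=\sum_iw_i2^{-i-1}$, and let $A$ consist of the nodes $w\in T(n)$, $n\in\nn$, for which the fractional part of $n\theta(w)$ lies in $(1/3,2/3)$. The density of $A$ in $T(n)$ tends to $1/3$. Let $L$ be the level set of an infinite strong subtree contained in $A$. Every branch $y$ of this subtree satisfies $\cos(2\pi n\theta(y))\mik-1/2+o(1)$ as $n\to\infty$ in $L$, and $\theta(y)$ takes infinitely many values. If $L$ had density $\delta>0$ along some intervals of growing length, then along these intervals $\mathbf 1_L$ would have correlation at least $\delta/2$ with infinitely many characters. This contradicts Bessel's inequality. So $L$ has upper Banach density zero.
\end{examp}

The density Carlson--Simpson theorem of Dodos, Kanellopoulos and Tyros \cite{DKT} finds in every dense set of words a tree consisting of a word $c$ and all the words $c\con v_0(a_0)\con\cdots{}\con v_n(a_n)$. Here each $v_n$ is a variable word which begins with the variable. Theorem \ref{main} does not extend to these trees.

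\begin{examp}
Fix an irrational $\alpha$. Let $A$ consist of the words $w$ for which the fractional part of $\alpha\sum_iw_i$ lies in $[0,1/2]$. The density of $A$ in $T(n)$ tends to $1/2$. Suppose that a Carlson--Simpson tree contained in $A$ has a level set containing $t+\FS_2(B)$, with $B$ infinite. This level set has infinitely many gaps below a fixed bound, so infinitely many of the words $v_n$ contain the variable the same number $s\meg1$ of times. On a high level of the tree, $\sum_iw_i$ then runs through an arbitrarily long progression with difference $s$. This is impossible, since $s\alpha$ is irrational.
\end{examp}

Finally, we do not know whether the perfect sets in Theorem \ref{perfect} can be replaced, for finitely many trees, by strong subtrees with common level set $t+\FS_k(B)$. The last example shows that for two trees, splitting really interacts with addition of levels.

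\begin{examp}
Colour $(u,v)\in T(n)\times T(n)$ by the parity of $\sum_{i=1}^{n-1}u_iv_{n-i}$. Suppose that two strong subtrees both have $p$, $q$ and $p+q$ among their levels, where $p,q\meg1$. On level $p+q$, choose nodes $u,u'$ of the first subtree which first differ at position $p$, and nodes $v,v'$ of the second which first differ at position $q$. The colours of the four resulting pairs add up to
\[
\sum_{i}(u_i+u_i')(v_{p+q-i}+v'_{p+q-i})\equiv1\pmod2.
\]
So the level product of the two subtrees is not monochromatic.
\end{examp}

\end{document}
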